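\documentclass[journal,9pt]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\PID}{\mathrm{PID}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Stability Margins by PID Control:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao, Xu, Chen, Chen, and Georgiou have studied the largest gain and phase
margins that PID control can give to an unstable plant of order one or two.
Their main theorem concerns second-order nonminimum-phase plants and is derived
by nonlinear programming, with a separate analysis for each configuration of
poles and zero. We show that the formulas printed in that theorem are
incorrect, and we prove the corrected theorem, for the same class of plants, by
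a short argument with no optimization over the PID coefficients. The complex
loop gains that a stabilizing PID controller tolerates lie in a disc, and an
explicit PD controller tolerates the whole disc. Both margins can be read from
this disc. They are exactly half of those available to general linear
controllers, the gain margin being measured in decibels. In particular, a
conjecture of Mao et al.\ on the phase margin holds with equality.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{feedback} loop is of little use unless it stays stable when
the plant departs from its model, and gain and phase margins are the oldest
measures of how far that departure may go \cite{Bode}. For an unstable plant
with a zero in the right half plane, neither margin can be made arbitrarily
large. The limits for general linear time-invariant (LTI) controllers were
found through Nevanlinna--Pick interpolation by Tannenbaum \cite{Tan} and by
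Khargonekar and Tannenbaum \cite{KT}; see also \cite[Ch.~11]{DFT}.

Most loops in practice are closed by proportional-integral-derivative (PID)
controllers \cite{AH}, so one would like to know how much of the optimum
survives this restriction. The question was posed for first- and second-order
plants by Mao, Xu, Chen, Chen, and Georgiou \cite{Mao}, whose work later
appeared as \cite{MaoTAC}. Related studies treat the delay margin \cite{Delay}
and filtered PID control of first-order plants \cite{Filter}. The main result
of \cite{Mao}, its Theorems 4.2 and 4.3, concerns a plant with two unstable
poles and one nonminimum-phase zero. It asserts that PID and PD controllers
have the same maximal margins, and it expresses these margins by piecewise
formulas, which for the phase involve the roots of two cubics. The proof, the
only earlier one known to us, combines the Karush--Kuhn--Tucker conditions,
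eigenvalue perturbation, the factorization of two quintics, and Descartes' rule
of signs.

That result cannot be proved as printed, because its formulas for both margins
are false. Section IV-C gives a counterexample. We prove it with the formulas
corrected, for all the plants that it covers. Our comments on the formulas
refer to the arXiv text \cite{Mao}; we have not had access to the full text of
\cite{MaoTAC}. For second-order nonminimum-phase plants the findings are these:

\smallskip\noindent
i) PID and PD controllers have the same maximal margins, as asserted in
\cite{Mao}. More strongly, each stabilizing PID controller can be replaced by a
PD controller that tolerates every complex gain tolerated by the former.

\smallskip\noindent
ii) Each margin is given by one closed formula, valid for real and complex
poles and for every location of the zero.

\smallskip\noindent
iii) The maximal phase margin, and the maximal gain margin in decibels, are
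exactly half of their LTI counterparts. That they are at least half was stated
in \cite{Mao} for the gain and conjectured there for the phase.

\smallskip
The proof uses two classical facts. By the Gauss--Lucas theorem \cite{Marden},
the quotient of adjacent coefficients of a stable complex polynomial has
positive real part; this gives the upper bounds. The lowpass-to-bandpass
substitution $s\mapsto s+q/s$ of network theory preserves the left and right
half planes; this gives the optimal controller. The idea of treating gain and
phase together, as a set of complex multipliers, goes back to \cite{KT}.

Section II fixes the definitions. Sections III and IV-A recover the results of
\cite{Mao} on first-order and on minimum-phase plants, with their values
unchanged. Section IV-B states the main theorem, and Section IV-C compares it
with the printed one. The proofs of the theorems are in the appendices. That of
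the main theorem consists of Appendices A and C and relies on no outside
result.

\section{Problem Formulation}
A real rational plant $P=N/D$ is placed in a negative feedback loop with a
controller
\begin{equation}\label{pid}
K(s)=k_p+\frac{k_i}{s}+k_ds,\qquad k_p,k_i,k_d\in\mathbb{R}.
\end{equation}
Write $K=N_K/D_K$, with $D_K=s$ if $k_i\ne0$ and $D_K=1$ otherwise. All loop
transfer functions $PK$ below are proper. A polynomial is \emph{stable} if its
zeros have negative real parts. For $\lambda\in\mathbb{C}$, we say that $K$
\emph{stabilizes} $\lambda P$ if the characteristic polynomial
$DD_K+\lambda NN_K$ is stable and has the same degree as $DD_K$. The degree
condition is the usual well-posedness of the loop. As in \cite{Mao}, the
maximal gain and phase margins are
\begin{align*}
k_M^{\PID}&=\sup\{\mu:\ \text{one $K$ stabilizes $\alpha P$ for all }
 \alpha\in[1,\mu)\},\\
\theta_M^{\PID}&=\sup\{\nu\le\pi:\ \text{one $K$ stabilizes $e^{-j\theta}P$
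 for all }|\theta|<\nu\}.
\end{align*}
The superscripts P, PI, and PD denote the corresponding subclasses of
\eqref{pid}. With no superscript, the supremum runs over general LTI
controllers. The next result is needed only for the comparison in
Corollary 4.1.

\smallskip
\textit{Proposition 2.1} \cite{Tan,KT,DFT,Chen}: Suppose that $P$ has a single
finite zero $z>0$, which is simple, and that its poles $p_1,\dots,p_n$ lie in
the open right half plane and differ from $z$. With
$\gamma=\prod_i|p_i+z|/|p_i-z|$,
\[
k_M=\left(\frac{\gamma+1}{\gamma-1}\right)^2,\qquad
\theta_M=2\sin^{-1}\frac1\gamma .
\]

For distinct $x,y>0$, in either order, $\D(x,y)$ denotes the open disc in
$\mathbb{C}$ whose diameter is the segment joining $x$ and $y$. Table I
collects the results for nonminimum-phase plants.

\begin{table*}[t]
\centering
\caption{Maximal margins of nonminimum-phase plants, with $p_e=p_1+p_2$ and
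$z_e=z+p_1p_2/z$.}
\begin{tabular}{ccccc}
\toprule
Plant & Controllers & Gain margin & Phase margin & Relation to LTI control\\
\midrule
$\dfrac{s-z}{s-p}$ & PI, P & $\max\left\{\dfrac zp,\dfrac pz\right\}$ &
$\sin^{-1}\dfrac{|z-p|}{z+p}$ & $\sqrt{k_M}$ and $\theta_M/2$\\[4mm]
$\dfrac{s-z}{(s-p_1)(s-p_2)}$ & PID, PD &
$\max\left\{\dfrac{z_e}{p_e},\dfrac{p_e}{z_e}\right\}$ &
$\sin^{-1}\dfrac{|z_e-p_e|}{z_e+p_e}$ & $\sqrt{k_M}$ and $\theta_M/2$\\
\bottomrule
\end{tabular}
\end{table*}

\section{First-Order Unstable Systems}
The first-order case serves as a model for the main theorem. Let
\begin{equation}\label{first}
P(s)=\frac{\beta_0s+\beta_1}{s-p},\qquad p>0,\quad\beta_0\ge0,\quad\beta_1\ne0 .
\end{equation}
When $\beta_0>0$ we take $k_d=0$, so that the loop is proper.

\smallskip
\textit{Theorem 3.1} (cf.\ \cite[Theorem 3.1]{Mao}): The plant \eqref{first}
has the following margins.

(i). If $\beta_0>0>\beta_1$ and $z=-\beta_1/\beta_0\ne p$, then
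\[
k_M^{\PI}=k_M^{\Pp}=\max\left\{\frac zp,\frac pz\right\},\qquad
\theta_M^{\PI}=\theta_M^{\Pp}=\sin^{-1}\frac{|z-p|}{z+p}.
\]

(ii). If $\beta_0,\beta_1>0$, then $k_M^{\PI}=k_M^{\Pp}=\infty$ and
$\theta_M^{\PI}=\theta_M^{\Pp}=\pi$.

(iii). If $\beta_0=0$, then $k_M^{\PID}=k_M^{\PD}=k_M^{\Pp}=\infty$,
$\theta_M^{\PID}=\theta_M^{\PD}=\pi$, and $\theta_M^{\Pp}=\pi/2$.

\textit{Proof}: This is given in Appendix B. \done

\section{Second-Order Unstable Systems}
From now on $p_1$ and $p_2$ have positive real parts and are either both real
or complex conjugates. They enter only through the positive numbers
\[
p_e=p_1+p_2,\qquad q=p_1p_2 .
\]

\subsection{Minimum-phase Systems}
Without a zero in the right half plane, high gain settles the problem.

\smallskip
\textit{Theorem 4.1} (cf.\ \cite[Theorem 4.1]{Mao}): For
$P(s)=(\beta_0s+\beta_1)/(s^2-p_es+q)$ with $\beta_0\ge0$ and $\beta_1>0$, one
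has $k_M^{\PID}=k_M^{\PD}=\infty$. In addition:

(i). If $\beta_0>0$, then $\theta_M^{\PID}=\theta_M^{\PD}=\pi$,
$k_M^{\Pp}=\infty$, and $\theta_M^{\Pp}=\pi/2$.

(ii). If $\beta_0=0$, then $\theta_M^{\PID}=\theta_M^{\PD}=\pi/2$, and no
proportional controller stabilizes $P$.

\textit{Proof}: This too is given in Appendix B. \done

\subsection{Nonminimum-phase Systems}
We come to the plant of the main theorem,
\begin{equation}\label{plant}
P(s)=\frac{s-z}{(s-p_1)(s-p_2)}=\frac{s-z}{s^2-p_es+q},\qquad z>0 .
\end{equation}
Put $z_e=z+q/z$, so that
\begin{equation}\label{gap}
z(z_e\pm p_e)=(p_1\pm z)(p_2\pm z),
\end{equation}
and define the PD controllers
\begin{equation}\label{Kb}
K_b(s)=\frac{b}{z_e}\left(\frac qz-s\right),\qquad b>0 .
\end{equation}
The following theorem replaces both Theorem 4.2 and Theorem 4.3 of \cite{Mao}.

\smallskip
\textit{Theorem 4.2 (Real or Complex Poles)}: The plant \eqref{plant} can be
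stabilized by a PID controller, or by a PD controller, if and only if
$(p_1-z)(p_2-z)\ne0$. Assume that this is so.

(i). \textbf{Tolerated Gains}: $K_b$ stabilizes $\lambda P$ if and only if
$\lambda\in\D(p_e/b,z_e/b)$. If a PID controller $K$ stabilizes $P$, then
$b=k_p-zk_d$ is positive, and $K_b$ stabilizes every $\lambda P$,
$\lambda\in\mathbb{C}$, that $K$ stabilizes.

(ii). \textbf{Gain Margin}:
\begin{equation}\label{gain}
k_M^{\PID}=k_M^{\PD}=\max\left\{\frac{z^2+p_1p_2}{z(p_1+p_2)},\
\frac{z(p_1+p_2)}{z^2+p_1p_2}\right\}.
\end{equation}

(iii). \textbf{Phase Margin}:
\begin{equation}\label{phase}
\theta_M^{\PID}=\theta_M^{\PD}=\sin^{-1}
\frac{|(p_1-z)(p_2-z)|}{(p_1+z)(p_2+z)},
\end{equation}
and this value is attained by $K_b$ with $b=\sqrt{p_ez_e}$.

\textit{Proof}: This is given in Appendix C. \done

\smallskip
Thus PID control of \eqref{plant} has the same margins as proportional control
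of the first-order plant $(s-z_e)/(s-p_e)$. The reason is visible in the loop
transfer function,
\[
P(s)K_b(s)=-\frac b{z_e}\cdot\frac{w-z_e}{w-p_e},\qquad w=s+\frac qs .
\]
The comparison with general controllers is now immediate.

\smallskip
\textit{Corollary 4.1}: For the plant \eqref{plant} with
$(p_1-z)(p_2-z)\neq0$,
\[
k_M=\big(k_M^{\PID}\big)^2,\qquad \theta_M=2\theta_M^{\PID},\qquad
\theta_M^{\PID}<\frac\pi2 .
\]

\textit{Proof}: By \eqref{gap}, the constant in Proposition 2.1 is
$\gamma=(z_e+p_e)/|z_e-p_e|>1$. The right side of \eqref{gain} is then
$(\gamma+1)/(\gamma-1)$, and that of \eqref{phase} is $\sin^{-1}(1/\gamma)$.
\done

\smallskip
This contains Corollaries 4.1 and 4.2 of \cite{Mao} and settles the conjecture
in its Remark 4.2.

\smallskip
\textit{Remark 4.1}: The suprema do not change if $k_i\ne0$ is required. Add
$k_i/s$ to $K_b$, and let $\lambda$ range over a compact subset of
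$\D(p_e/b,z_e/b)$. For small $k_i$, two closed-loop poles stay near the stable
poles produced by $K_b$. By the implicit function theorem the third is,
uniformly in $\lambda$,
\begin{align*}
s&=\frac{k_izz_e}{qb}\cdot\frac{\lambda b}{z_e-\lambda b}+O(k_i^2)\\
 &=\frac{k_izz_e}{qb(z_e-p_e)}
 \left(p_e+z_e\frac{\lambda b-p_e}{z_e-\lambda b}\right)+O(k_i^2).
\end{align*}
The factor in parentheses has positive real part by Lemma A.2(i). Hence every
sufficiently small $k_i$ with the sign of $p_e-z_e$ preserves stability on the
compact set. \done

\subsection{Comparison with the Printed Formulas}
Consider first the gain margin. The last branch of \cite[Theorem 4.3(i)]{Mao}
agrees with \eqref{gain}. Every other branch of
\cite[Theorems 4.2(i) and 4.3(i)]{Mao} equals $q/(zp_e-z^2)$, or
$z^2/(zp_e-q)$, or the reciprocal of one of these. Each is obtained from the
larger fraction in \eqref{gain} by subtracting $z^2$ or $q$ from both numerator
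and denominator, and so each is strictly too large. The next example confirms
the discrepancy directly and shows that the phase formula fails as well.

\smallskip
\textit{Example 4.1}: Take $p_1=2$, $p_2=6$, and $z=1$, one of the plants in
\cite[Example 4.1]{Mao}. Here $p_e=8$, $q=12$, and $z_e=13$.

\textit{Gain margin}: The printed value is $12/7$, whereas \eqref{gain} gives
$13/8$. The closed loop of $\alpha P$ and \eqref{pid} is governed by the
polynomial with coefficients
\[
1+\alpha k_d,\quad\alpha(k_p-k_d)-8,\quad 12+\alpha(k_i-k_p),\quad-\alpha k_i ,
\]
the last being absent if $k_i=0$. They add up to $5$, and stability forces them
to have one sign. The second therefore lies between $0$ and $5$, that is,
\[
8<\alpha(k_p-k_d)<13 .
\]
No PID controller has a gain margin above $13/8$, and $13/8<12/7$. The triple
$(k_p,k_i,k_d)=(7,0,-7/12)$, proposed as optimal in \cite[Appendix C]{Mao},
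gives $k_p-k_d<8$ and lies outside the closure of the stabilizing set.

\textit{Phase margin}: The printed value is
\[
\tan^{-1}\hat\omega+\tan^{-1}\frac{\hat\omega}{\hat k}
-\tan^{-1}\frac{8\hat\omega}{12-\hat\omega^2},\qquad
\hat\omega^2=\frac{144-\hat k^2}{\hat k^2-39},
\]
where $\hat k$ is the positive root of $k^3+7k^2-84k-468$. A sign change gives
$8.73<\hat k<8.74$, whence $1.344<\hat\omega<1.350$. The printed value thus
exceeds $53.3^\circ+8.7^\circ-46.8^\circ=15.2^\circ$. By \eqref{phase}, the
true value is $\sin^{-1}(5/21)<13.8^\circ$.

The derivation in \cite{Mao} takes the larger of the phase clearances at the
gain crossovers, but stability is lost at the smaller. Its optimizer is
$(k_p,k_i,k_d)=(\hat k,0,-1)$. With this controller and any
$\lambda=e^{-j\theta}\ne1$, the sum of the two closed-loop poles has real part
\[
\re\frac{8-\lambda(\hat k+1)}{1-\lambda}=\frac{\hat k+9}{2}>0 ,
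\]
so the loop is unstable under every nonzero phase shift. \done

\section{Conclusion}
For a second-order unstable plant with a nonminimum-phase zero, the complex
gains tolerated by a stabilizing PID controller lie in a disc that a PD
controller fills. This one fact shows that integral action cannot enlarge
either margin, supplies the correct values of both, and places them at exactly
half of the LTI optimum. We have not revisited the separate problem of PI
control of second-order plants, treated in \cite[Section V]{Mao}. It would be
of interest to know whether an equally simple description of the tolerated
gains exists when the derivative term is filtered.

\appendices
\section{Mathematical Preliminaries}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Both lemmas are elementary. The first is the half-plane form of the
Gauss--Lucas argument \cite{Marden}. We use freely that $\re u>0$ if and only
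if $\re(1/u)>0$, for $u\ne0$.

\smallskip
\textit{Lemma A.1}: If $f(s)=a_0s^n+\dots+a_n$ is a stable complex polynomial
of degree $n\geq1$, then no coefficient vanishes and $\re(a_{k-1}/a_k)>0$ for
$1\le k\le n$. In particular, if $f$ is real, its coefficients have one sign.

\textit{Proof}: Let $r_1,\dots,r_n$ be the zeros of $f$. For $\re s\ge0$,
\[
\re\frac{f'(s)}{f(s)}=\sum_{l=1}^n\re\frac1{s-r_l}>0 .
\]
So $f'$ has no zero with $\re s\ge0$, and the argument can be repeated. At
$s=0$ it gives, for $0\le m<n$, a positive real part to
$f^{(m+1)}(0)/f^{(m)}(0)=(m+1)a_{n-m-1}/a_{n-m}$. \done

\smallskip
\textit{Lemma A.2}: Let $x,y>0$ be distinct.

(i). $\lambda\in\D(x,y)$ if and only if $\lambda\ne x$ and
$\re\dfrac{y-\lambda}{\lambda-x}>0$.

(ii). The supremum of the $\mu$ such that $[1,\mu)\subset\D(x/b,y/b)$ for some
$b>0$ is $\max\{x/y,y/x\}$.

(iii). The largest $\nu$ such that
$\{e^{-j\theta}:|\theta|<\nu\}\subset\D(x/b,y/b)$ for some $b>0$ is
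$\sin^{-1}\big(|x-y|/(x+y)\big)$. It is attained at $b=\sqrt{xy}$.

\textit{Proof}: Part (i) follows from
\begin{align}
\re\big[(y-\lambda)(\bar\lambda-x)\big]
&=(x+y)\re\lambda-|\lambda|^2-xy\label{disc}\\
&=\Big(\frac{y-x}2\Big)^2-\Big|\lambda-\frac{x+y}2\Big|^2.\nonumber
\end{align}
For (ii), let $x<y$ and $\mu>1$. The inclusion means $x<b\le y/\mu$, which can
be arranged exactly when $\mu<y/x$. For (iii), \eqref{disc} shows that
$be^{-j\theta}\in\D(x,y)$ if and only if
\[
\cos\theta>\frac{b+xy/b}{x+y}.
\]
The right side is least at $b=\sqrt{xy}$, where it equals $2\sqrt{xy}/(x+y)$.
This is the cosine of the stated angle. \done

\section{Proofs of Theorems 3.1 and 4.1}
\noindent\textbf{Case 1: Theorem 3.1(i).}
Absorb $\beta_0$ into the controller, and let a PI controller stabilize $P$.
With $b=k_i-zk_p$, the coefficients of $s(s-p)+\lambda(s-z)(k_ps+k_i)$ are
\[
a_0=1+\lambda k_p,\qquad a_1=\lambda b-p,\qquad a_2=-\lambda zk_i .
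\]
If $k_i=0$, then $a_2=0$ and the characteristic polynomial is $a_0s+a_1$. In
either case, if $\lambda P$ is stabilized, Lemma A.1 gives
\[
\re\frac{z-\lambda b}{\lambda b-p}
=z\re\frac{a_0}{a_1}+\frac1z\re\frac{a_2}{a_1}>0 .
\]
Taking $\lambda=1$ shows that $b$ lies between $p$ and $z$, so $b>0$. Every
tolerated $\lambda$ therefore lies in $\D(p/b,z/b)$. Conversely, for any $b>0$
the proportional controller $-b/z$ yields the single closed-loop pole
$-z(\lambda b-p)/(z-\lambda b)$, and so tolerates this whole disc. Lemma A.2
gives the two margins.

\smallskip
\noindent\textbf{Case 2: Minimum-phase plants.}
Take $K=\pm k$ or $K=\pm k(s+1)$ with $k>0$, keeping the loop proper. The sign
can be chosen so that the characteristic polynomial is $D+\lambda kF$, where
$D$ is monic and $F$ is stable with leading coefficient $c>0$.

If $\deg F=\deg D$, the closed-loop poles tend to the zeros of $F$ as
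$|\lambda k|\to\infty$. A large $k$ then stabilizes $\lambda P$ for all
$|\lambda|\ge1$, and the margins are $\infty$ and $\pi$. If $\deg F=\deg D-1$,
all poles but one tend to the zeros of $F$, and the sum of the poles shows that
the remaining one is $-\lambda kc+O(1)$. The loop is then stable whenever
$k\re\lambda$ is large enough, and the margins are $\infty$ and at least
$\pi/2$. This gives all the lower bounds in the two theorems.

For the upper bounds, suppose that $PK$ is strictly proper, and put
$h=\lim_{s\to\infty}sP(s)K(s)\in\mathbb{R}$. The closed-loop poles add up to
$\sigma-\lambda h$, where $\sigma>0$ is the sum of the plant poles. Hence the
loop is unstable at $\lambda=\pm j$, and it is unstable for every $\lambda$ if
$h=0$. This gives each bound $\pi/2$, and also the last claim of
Theorem 4.1(ii). \done

\section{Proof of Theorem 4.2}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
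\noindent\textbf{Step 1: A PID controller tolerates at most a disc.}
Let the controller \eqref{pid} stabilize $P$, and put
\[
b=k_p-zk_d,\qquad b'=b-\frac{k_i}z .
\]
Write $s(s^2-p_es+q)+\lambda(s-z)(k_ds^2+k_ps+k_i)$ as
$a_0s^3+a_1s^2+a_2s+a_3$. Then
\begin{align*}
a_0&=1+\lambda k_d, & a_1&=\lambda(k_p-zk_d)-p_e,\\
a_2&=q+\lambda(k_i-zk_p), & a_3&=-\lambda zk_i ,
\end{align*}
and therefore
\begin{equation}\label{key}
a_1=\lambda b-p_e,\quad
\frac{a_3}{z^2}=\lambda(b'-b),\quad
za_0+\frac{a_2}z=z_e-\lambda b' .
\end{equation}
The characteristic polynomial is this cubic if $k_i\ne0$. If $k_i=0$, then
$a_3=0$ and it is $a_0s^2+a_1s+a_2$.

At $\lambda=1$ the characteristic polynomial is real and stable, so its
coefficients have one sign. By \eqref{key},
\begin{equation}\label{order}
p_e<b\le b'<z_e\qquad\text{or}\qquad p_e>b\ge b'>z_e .
\end{equation}
In particular $b,b'>0$ and $z_e\ne p_e$. By \eqref{gap}, the condition
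$(p_1-z)(p_2-z)\ne0$ is thus necessary for stabilization.

Now let $\lambda\in\mathbb{C}$ be such that $K$ stabilizes $\lambda P$. By
\eqref{key} and Lemma A.1,
\[
\re\frac{z_e-\lambda b'}{\lambda b-p_e}
=z\re\frac{a_0}{a_1}+\frac1z\re\frac{a_2}{a_1}>0 .
\]
Hence, by Lemma A.2(i),
\begin{equation}\label{incl}
\lambda\in\D\Big(\frac{p_e}b,\frac{z_e}{b'}\Big)\subseteq
\D\Big(\frac{p_e}b,\frac{z_e}b\Big).
\end{equation}
The inclusion holds because \eqref{order} gives $p_e/b<1<z_e/b'\le z_e/b$, or
the same chain reversed, so that the first diameter is part of the second.

\smallskip
\noindent\textbf{Step 2: The controller $K_b$ tolerates the whole disc.}
Let $z_e\ne p_e$ and $b>0$. Since $(s-z)(s-q/z)=s^2-z_es+q$, the characteristic
polynomial of $K_b$ and $\lambda P$ is
\[
\Big(1-\frac{\lambda b}{z_e}\Big)(s^2+q)+(\lambda b-p_e)s .
\]
If $\lambda b=z_e$, the loop is not well posed, and $\lambda$ is not in the
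disc. Otherwise both zeros are nonzero and satisfy
\[
s+\frac qs=-z_e\,\frac{\lambda b-p_e}{z_e-\lambda b}.
\]
The real part of the left side is $(1+q/|s|^2)\re s$, which has the sign of
$\re s$. By Lemma A.2(i), $K_b$ therefore stabilizes $\lambda P$ if and only if
$\lambda\in\D(p_e/b,z_e/b)$. Any $b$ strictly between $p_e$ and $z_e$ gives a
PD controller that stabilizes $P$. Together with Step 1, this proves the
stabilizability criterion and statement (i).

\smallskip
\noindent\textbf{Step 3: Reading off the margins.}
By (i), a set of complex gains containing $1$ is tolerated by a single PID
controller if and only if it is tolerated by a single PD controller, if and
only if it lies in $\D(p_e/b,z_e/b)$ for some $b>0$. Lemma A.2(ii) and (iii)
now give
\begin{align*}
k_M^{\PID}=k_M^{\PD}&=\max\Big\{\frac{z_e}{p_e},\frac{p_e}{z_e}\Big\},\\
\theta_M^{\PID}=\theta_M^{\PD}&=\sin^{-1}\frac{|z_e-p_e|}{z_e+p_e},
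\end{align*}
the latter being attained at $b=\sqrt{p_ez_e}$. In view of \eqref{gap}, these
are \eqref{gain} and \eqref{phase}. \done

\end{document}
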